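\documentclass{article}
\usepackage[left=3cm,right=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Gn}{G^{(n)}}
\newcommand{\mn}{m^{(n)}}
\newcommand{\vmn}{\vec{m}^{(n)}}
\newcommand{\vun}{\vec{u}^{(n)}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\nat}{\mathsf{nats}}
\newcommand{\Draw}{\mathsf{Draw}}
\newcommand{\Put}{\mathsf{Put}}

\title{A Short Proof of Universal Low Complexity Compression\\ for Sparse Marked Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delgosha and Anantharam showed that sparse marked graphs can be compressed in
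nearly linear time down to the marked BC entropy of their local weak limit,
without knowledge of that limit. We give a short, self-contained proof of their
theorem. Our decoder runs a colored configuration model with the codeword as its
source of randomness, and our encoder runs the decoder backwards. With fixed
parameters, both take $O(n\log^2 n)$ bit operations on a graph with $n$ vertices
and $O(n)$ edges. We also show that an auxiliary clause of the original
statement, the vanishing of an error term, is false for some heavy-tailed
limits. Our proof of optimality does not use this clause and covers these limits.
\end{abstract}

\section{Introduction}

A data set such as a social or biological network consists of a sparse graph
whose vertices and edges carry marks. Storing such a graph with $n$ vertices and
$m$ edges typically takes $m\log n+O(n)$ nats, and the statistics of the data
affect only the second term. A universal code should attain the best constant in
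that term without being told the statistics, and it should run in nearly linear
time. The main theorem of Delgosha and Anantharam \cite[Theorem~4]{DA} says that
such a code exists. This paper gives a simpler proof.

\subsection{Prior work}

Many graph compression methods are designed for one kind of data, such as web
graphs \cite{BV}, or for one random graph model \cite{CS}. A model-free
benchmark comes from local weak convergence \cite{BS,AL} and the entropy of
Bordenave and Caputo \cite{BC}, who count graphs with given local statistics by
means of a colored configuration model. Delgosha and Anantharam extended this
entropy to marked graphs \cite{DAent} and showed that it is the optimal rate of
universal compression \cite{DAuniv}.

Their efficient algorithm \cite{DA} labels edges by their neighborhoods and
stores separately the edges near vertices of large degree. It splits the other
edges into unmarked graphs with known degrees, and ranks these graphs by divide
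and conquer on long integers. Bipartite and nonbipartite pieces need different
ranking and unranking procedures, and the entropy analysis treats depth one
apart from larger depths. We know of no other proof of the theorem.

A separate line of work combines bits-back coding \cite{FH} with Duda's
asymmetric numeral systems \cite{Duda}, following Townsend, Bird and Barber
\cite{TBB}. Severo et al.\ use this to avoid paying for the order of the
elements of a multiset \cite{multiset}, or of the edges of a graph \cite{REC}.
The latter method, Random Edge Coding, is the closest to our coder. Its guarantee
is relative to a given model that is invariant under reordering the edges. Kunze
et al.\ \cite{shuffle} combine such coders with color refinement to compress
unlabeled graphs.

\subsection{Our Contribution}

We keep the plan of \cite{BC,DA}, which is to describe the local type of each
vertex and then the pairing of the half-edges. We carry it out with the
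reversible sampling of \cite{Duda,multiset,REC}. Two observations make the proof
short.
\begin{enumerate}
\item One operation, a reversible draw from a multiset, encodes the vertex types
and all the edges. It needs only $O(\log n)$-bit arithmetic. One counting
identity gives the codeword length and shows that the encoder never runs out of
bits.
\item This coder needs no bound on the degrees, so there are no exceptional
edges. The degree threshold only merges some edge colors, and the only loss is
the entropy destroyed by the merging.
\end{enumerate}
The proof in \cite{DA} ends by quoting a formula for the marked BC entropy from
\cite{DAent}. That formula is not valid for all the limits in question
(Remark~\ref{rem:compare}), so we replace it by a direct count.

\subsection{Notational Conventions}

We write $[n]=\{1,\dots,n\}$ and assume $n\ge2$. Logarithms are natural,
$0\log0=0$, $H$ is Shannon entropy, and $\nat(x)$ is $\log 2$ times the length
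of the binary string $x$. There are $(k-1)!!$ perfect matchings on $k$ points for
even $k$, with $(-1)!!=1$. As in \cite{DA}, time and memory are counted in bits
on a random access machine. Schoolbook arithmetic is enough for us. Integers are
written in the prefix-free Elias delta code \cite{Elias}, shifted to allow zero,
which spends $\log z+O(\log\log z)$ nats on a large integer $z$.

\subsection{Structure of the document}

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:main} the
theorem. Section~\ref{sec:steps} states two propositions, one for each step of
the algorithm. They are proved in Sections~\ref{sec:details}
and~\ref{sec:colors}, and Section~\ref{sec:opt} deduces optimality from them.
Appendix~\ref{sec:example} contains the heavy-tailed example.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graphs}

Fix finite sets $\Theta$ and $\Xi$. Graphs are locally finite, and simple unless
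called multigraphs. An edge $\{v,w\}$ gives two \emph{arcs}, $(v,w)$ and
$(w,v)$. In a marked graph each vertex has a mark $\tau(v)\in\Theta$ and each arc
has a mark $\xi(v,w)\in\Xi$. We write $[G,o]$ for the isomorphism class of the
component of $o$, rooted at $o$. The \emph{ball} $[G,o]_h$ is its restriction to
the vertices within distance $h$ of $o$.

Let $(v,w)$ be an arc of a marked tree $T$. The object $T[v,w]_k$ consists of
$\xi(v,w)$ and the ball of radius $k$ around $w$ after the edge $\{v,w\}$ is
deleted. The \emph{$h$-shape} of the arc is the pair
$(T[w,v]_{h-1},T[v,w]_{h-1})$. It describes the part of $T$ within distance $h-1$
of $\{v,w\}$. We say \emph{shape} when $h$ is understood.

\subsection{The Framework of Local Weak Convergence}

Two rooted marked graphs are at distance $1/(1+k)$, where $k$ is the supremum of
the radii at which their balls agree ($k=0$ if there is none). Let $d_{\rm LP}$
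be the associated L\'evy--Prokhorov distance. For a finite marked graph $G$, let
$U(G)$ be the law of $[G,o]$ for a uniform vertex $o$. Local weak convergence to
$\mu$ means $U(\Gn)\Rightarrow\mu$. It implies convergence of the vertex average
of every bounded function of a ball of fixed radius.

The set of unimodular laws on rooted marked trees is denoted by
$\mathcal P_u(\bar{\mathcal T}_*)$. Every local weak limit is unimodular
\cite{AL}, and we make no other use of this notion. Given $\mu$, the symbols
$\mathbb P$ and $\E$ refer to $[T,o]\sim\mu$. We write $\mu_h$ for the law of
$[T,o]_h$ and put $d=\E\deg(o)$, always assuming $0<d<\infty$.

\subsection{The Marked BC Entropy}

Let $d_{x,x'}$ be the expected number of neighbors $v$ of $o$ with $\xi(v,o)=x$
and $\xi(o,v)=x'$. Choose counts $\vmn$ of edges, indexed by unordered pairs of
marks, and counts $\vun$ of vertices, indexed by marks and summing to $n$, such
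that
\[
\frac{\vmn(x,x')}n\to d_{x,x'}\ \ (x\ne x'),\qquad
\frac{\vmn(x,x)}n\to\frac{d_{x,x}}2,\qquad
\frac{\vun(\theta)}n\to\mathbb P(\tau(o)=\theta).
\]
A count whose limit is zero is taken to be zero. Let $\|\vmn\|_1$ be the total
number of edges. Let $\mathcal G^{(n)}(\mu,\epsilon)$ be the set of marked graphs
$G$ on $[n]$ with these counts and with $d_{\rm LP}(U(G),\mu)<\epsilon$. The
marked BC entropy \cite{BC,DAent} is
\[
\Sigma(\mu)=\lim_{\epsilon\downarrow0}\Sigma(\mu,\epsilon),\qquad
\Sigma(\mu,\epsilon)=\limsup_{n\to\infty}
\frac{\log|\mathcal G^{(n)}(\mu,\epsilon)|-\|\vmn\|_1\log n}{n}.
\]
Our argument works for every choice of the counts.

For an $h$-shape $p$, let $E_h(p)$ be the number of arcs leaving the root that
have shape $p$. Put $e(p)=\E E_h(p)$, so that $\pi=e/d$ is a probability
distribution. When $H(\mu_h)<\infty$, define
\[
J_h(\mu_h)=-s(d)+H(\mu_h)-\frac d2H(\pi)-\sum_p\E\log E_h(p)!,
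\qquad s(d)=\frac d2-\frac d2\log d.
\]

\section{Problem Statement and Main Results}
\label{sec:main}

The input is a marked graph $G$ on $[n]$ with $m$ edges, given by its list of
vertex marks and its list of marked edges. Both sides know $n$, $\Xi$ and
$\Theta$. For integers $h,\delta\ge1$ we want a prefix-free encoder
$f^{(n)}_{h,\delta}$ and a decoder $g^{(n)}_{h,\delta}$ with
$g^{(n)}_{h,\delta}(f^{(n)}_{h,\delta}(G))=G$ for every $G$.

Call the $h$-shape of an arc $(v,w)$ \emph{light} if every vertex within distance
$h-2$ of $\{v,w\}$ has degree at most $\delta$. In particular, all $1$-shapes are
light. In the notation of \cite{DA}, the light shapes form the set
$\mathcal F^{(\delta,h)}\times\mathcal F^{(\delta,h)}$. Let $\deg_\star$ count
the arcs leaving $o$ that are not light or have an endpoint of degree greater
than $\delta$. With $h'=\max(h,2)$, the error terms $\eta_i=\eta_i(\mu;h,\delta)$
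of \cite{DA} are
\begin{gather*}
\eta_1=\mathbb P(\deg_\star>0),\qquad \eta_2=\tfrac12\E\deg_\star,\\
\eta_3=\tfrac12\E\Big[\deg_\star\log\frac1{\mu_{h'}([T,o]_{h'})}\Big],\qquad
\eta_4=\E[\deg_\star\log\deg(o)],\\
\eta_0=\eta_1\big(|\Xi|^2\log2+\log|\Theta|+2-2\log\eta_1\big)
+(1+\log4)\eta_2+\eta_3+\big(1+2|\Xi|^2|\Theta|^2\big)\eta_4 .
\end{gather*}

\begin{thm}
\label{thm:main}
There are such encoders and decoders with the following properties.
\begin{enumerate}
\item \textbf{(Optimality)} Let $\mu\in\mathcal P_u(\bar{\mathcal T}_*)$ with
$0<d<\infty$. Let $\Gn$ be marked graphs on $[n]$ with $\mn$ edges such that
$U(\Gn)\Rightarrow\mu$ and $\mn/n\to d/2$. Put
\[
\ell(h,\delta)=\limsup_{n\to\infty}
\frac{\nat(f^{(n)}_{h,\delta}(\Gn))-\mn\log n}{n}.
\]
For every $h$ such that $J_h(\mu_h)$ is defined,
\begin{align}
\ell(h,\delta)&\le J_h(\mu_h)+\eta_0(\mu;h,\delta)
\quad\text{for all }\delta\ge1,\label{eq:eta}\\
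\limsup_{\delta\to\infty}\ell(h,\delta)&\le J_h(\mu_h),\label{eq:Jh}
\end{align}
where the right side of \eqref{eq:eta} is $+\infty$ if $\eta_0=\infty$. In all
cases,
\begin{equation}
\limsup_{h\to\infty}\limsup_{\delta\to\infty}\ell(h,\delta)\le\Sigma(\mu).
\label{eq:Sigma}
\end{equation}
If $\E[\deg(o)\log\deg(o)]<\infty$ and $h$ is fixed, then
$\eta_1,\eta_2,\eta_4\to0$ as $\delta\to\infty$. So do $\eta_3$ and $\eta_0$,
unless $\eta_3=\infty$ for every $\delta$.
\item \textbf{(Computational Complexity)} Put
$B=(m+n)\log n+m\log|\Xi|+n\log|\Theta|$. For every input and all $h,\delta$,
encoding takes time $O(hB\log n)$, decoding takes time $O(B+(m+n)\log^2n)$, and
both use memory $O(B)$.
\end{enumerate}
\end{thm}

\begin{cor}
For $m=O(n)$ and fixed $h$, $\Xi$ and $\Theta$, encoding and decoding take time
$O(n\log^2n)$ and memory $O(n\log n)$.
\end{cor}

\begin{rem}
The corresponding times in \cite{DA} are $O(n\log^4n\log\log n)$ and
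$O(n\log^5n\log\log n)$. Part~2 also implies the four general bounds stated
there. Their encoding time contains the term
$(m+n)h\delta\log n\,(\log n+\log(|\Xi|+|\Theta|))$. Their decoding time
dominates $m\log|\Xi|+m\log^2m+n\log^2n$, and both memory bounds dominate
$(m+n)\log n+m\log|\Xi|$. Our remaining term $n\log|\Theta|$ is the size of the
list of vertex marks, and is $O(n\log n)$ because $\Theta$ is fixed.
\end{rem}

\begin{rem}
\label{rem:compare}
The statement in \cite{DA} also assumes $\E[\deg(o)\log\deg(o)]<\infty$ and
$\Sigma(\mu)>-\infty$, and asserts that $\eta_3$ and $\eta_0$ then always tend to
zero. This is the only assertion we do not prove, and it is false.
Appendix~\ref{sec:example} gives a law satisfying these hypotheses with
$\eta_3=\infty$ for all $h$ and $\delta$. We therefore prove \eqref{eq:Jh}
without using \eqref{eq:eta}.

The same law has $H(\mu_h)=\infty$ for $h\ge3$, so $J_h(\mu_h)$ is undefined for
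these $h$, contrary to \cite[Theorem~3]{DAent}. For this reason we prove
\eqref{eq:Sigma} from the definition of $\Sigma$. Whenever the formula
$\Sigma(\mu)=\lim_hJ_h(\mu_h)$ quoted in \cite{DA} holds, \eqref{eq:Sigma} is
immediate from \eqref{eq:Jh} and Section~\ref{sec:opt-Sigma} can be skipped.
\end{rem}

\section{Steps of the Universal Compression Algorithm}
\label{sec:steps}

\subsection{Definition of Edge Colors and Vertex Types}

The first step is color refinement \cite{WL} with a degree threshold. Writing
double braces for multisets and $\star$ for a new symbol, define
\begin{align*}
c_1(v,w)&=\big(\tau(v),\xi(w,v),\xi(v,w),\tau(w)\big),\\
a_k(v)&=\big(\tau(v),\{\!\{c_k(v,w):w\sim v\}\!\}\big),\\
c_{k+1}(v,w)&=\big(\hat a_k(v),c_k(v,w),\hat a_k(w)\big),
\end{align*}
where $\hat a_k(v)=a_k(v)$ if $\deg(v)\le\delta$, and $\hat a_k(v)=\star$
otherwise. The \emph{color} of an arc is $c_h(v,w)$ and the \emph{type} of a
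vertex is $a_h(v)$. The definitions also apply to multigraphs, where a loop gives
two arcs.

Cut each edge of $G$ into two half-edges, and give the half-edge at $v$ the color
of the corresponding arc leaving $v$. A \emph{pairing} is a perfect matching of
the half-edges in which each one gets a partner of the same color as its partner
in $G$. A pairing produces a marked multigraph, whose arc marks are read from the
colors.

\begin{prop}
\label{prop:colors}
Colors and types have the following properties.
\begin{enumerate}
\item[(a)] The number $K$ of possible colors is finite and depends only on
$h,\delta,\Xi,\Theta$. The color $c$ of an arc determines the two marks of its
edge and the color $\bar c$ of the reverse arc. The type of $v$ depends only on
$[G,v]_h$.
\item[(b)] In trees, the color of an arc is a function $\varphi$ of its shape. If
$p$ is light and $\varphi(p')=\varphi(p)$, then $p'=p$.
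\item[(c)] In the multigraph produced by any pairing, each arc has the color of
its half-edge. Hence each vertex keeps its type.
\item[(d)] The distinct colors and types of $G$ can be numbered consecutively,
and the number of every arc and vertex found, in time $O(hB\log n)$ and memory
$O(B)$.
\end{enumerate}
\end{prop}

\subsection{Encoding a Colored Graph}

Let $n_a$ be the number of vertices of type $a$. Let $D_c(v)$ be the number of
arcs of color $c$ leaving $v$, and put $S_c=\sum_vD_c(v)=S_{\bar c}$. The number
of pairings is
\[
N=\prod_{\{c,\bar c\}:\,c\ne\bar c}S_c!\ \prod_{c=\bar c}(S_c-1)!!.
\]
We will twice use the following fact about colored multigraphs with the degrees
$D_c(v)$.
\begin{equation}
\text{Each is produced by at most $\textstyle\prod_{v,c}D_c(v)!$ pairings, with
equality if it is simple.}
\label{eq:fiber}
\end{equation}
Indeed, such a pairing comes from one of the $\prod_{v,c}D_c(v)!$ ways to assign
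the arcs to the half-edges, and in a simple graph the pairing determines the
assignment. The second step of the algorithm spends about $\log Q(G)$ nats, where
\[
Q(G)=\frac{n!}{\prod_an_a!}\cdot\frac{N}{\prod_{v,c}D_c(v)!}.
\]

\begin{prop}
\label{prop:code}
There is a lossless prefix-free code for graphs with numbered colors and types
whose encoder and decoder take time $O(B+(m+n)\log^2n)$ and memory $O(B)$. For
fixed $h,\delta$ and $m=O(n)$, a graph $G$ of maximum degree $\Delta$ receives at
most $\log Q(G)+\Delta\log2+o(n)$ nats.
\end{prop}

The encoder $f^{(n)}_{h,\delta}$ numbers the colors and types and then applies
this code. Part~2 of Theorem~\ref{thm:main} follows from
Propositions~\ref{prop:colors}(d) and~\ref{prop:code}.

\section{Details of the Algorithm}
\label{sec:details}

In this section we prove Proposition~\ref{prop:code}.

\subsection{Reversible Draws}

We use a form of Duda's range coder \cite{Duda}. Put $L=2m+n$. The state of the
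coder is one integer $z$. If $R\ge1$ and $z\ge LR$, then
$LR2^k\le z<LR2^{k+1}$ for exactly one $k\ge0$. So there is a unique way to write
\begin{equation}
z=(Rx+r)2^k+u,\qquad L\le x<2L,\quad 0\le r<R,\quad 0\le u<2^k.
\label{eq:split}
\end{equation}
Let $M$ be a multiset of integers, listed in increasing order. Positions in the
list, and copies of the same element, are numbered from $0$.
\begin{itemize}
\item $\Draw(M)$. Write \eqref{eq:split} with $R=|M|$. Suppose that position $r$
holds copy $i$ of the element $w$, which has $b$ copies in all. Set
$z\gets(bx+i)2^k+u$, delete one copy of $w$, and return $w$.
\item $\Put(w,M)$. Insert a copy of $w$, after which $|M|=R$ and $w$ has $b$
copies. Write $z=(bx+i)2^k+u$ as in \eqref{eq:split}. Set $z\gets(Rx+r)2^k+u$,
where $r$ is the position of copy $i$ of $w$.
\end{itemize}

\begin{lem}
\label{lem:draw}
The two operations undo each other. On multisets of size at most $L$, both are
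defined when $z\ge L^2$ and take time $O(\log^2n)$. Up to a factor $1+1/L$ in
either direction, $\Put$ multiplies $z$ by $R/b$ and $\Draw$ multiplies $z$ by
$b/R$.
\end{lem}

\begin{proof}
The first claim is the uniqueness of \eqref{eq:split}. For the last, note that
$((Rx+r)2^k+u)/R$ and $((bx+i)2^k+u)/b$ both lie in $[x2^k,(x+1)2^k)$, and
$x\ge L$. To implement the operations, keep the bits of $z$ on a stack with the
most significant bit on top. To find $Rx+r$, remove bits until the number read is
at least $LR$. Thus only $O(\log n)$ bits are read or written, and $u$ is never
touched. Keep $M$, whose elements will lie in $[n]$, in a balanced search tree
with subtree sizes \cite[Chapter~14]{CLRS}. Each query or update then takes
$O(\log n)$ steps on $O(\log n)$-bit numbers.
\end{proof}

We call $R/b$ and $b/R$ the \emph{nominal factors} of the two operations.

\subsection{The Compression and Decoding Algorithms}

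The codeword starts with a header. It gives the number of colors that occur and,
for each color $c$, its two edge marks and $\bar c$. It then gives the number of
types and, for each type $a$, its vertex mark, its frequency $n_a$, and the list
of pairs $(c,D_c)$ with $D_c>0$, preceded by the length of that list. Colors and
types appear only through their numbers. The header determines $m$, and hence
$L$. It is followed by the integer $z$ computed in Algorithm~\ref{alg:enc}. The
decoder can tell where each field ends, so the code is prefix-free.

\begin{algorithm}[ht]
\caption{Encoding}\label{alg:enc}
\begin{algorithmic}[1]
\State $z\gets3L^32^\Delta$; the multisets $A$ and $M_c$ (one for each color) are empty
\For{$v=n,\dots,1$, and each color $c$ at $v$ in decreasing order}
  \State $W\gets\{w>v:\ (v,w)\text{ is an arc of color }c\}$
  \While{$W\ne\emptyset$}
    \State $w\gets\Draw(W)$;\quad $\Put(w,M_{\bar c})$;\quad insert a copy of $v$ into $M_c$
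  \EndWhile
\EndFor
\For{$v=n,\dots,1$}
  \State $\Put(a_h(v),A)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Decoding}\label{alg:dec}
\begin{algorithmic}[1]
\State read the header and $z$; let $A$ contain $n_a$ copies of each type $a$
\For{$v=1,\dots,n$}
  \State $a_h(v)\gets\Draw(A)$;\quad output the mark of $v$
\EndFor
\State let $M_c$ contain $D_c(v)$ copies of each vertex $v$
\For{$v=1,\dots,n$, and each color $c$ at $v$ in increasing order}
  \State $W\gets\emptyset$
  \While{$v\in M_c$}
    \State delete a copy of $v$ from $M_c$;\quad $w\gets\Draw(M_{\bar c})$;\quad $\Put(w,W)$
    \State output the edge $\{v,w\}$ with the marks given by $c$
  \EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

The decoder gives each free half-edge a partner among the free half-edges of the
reverse color. Its call to $\Put(w,W)$ returns to $z$ the information spent on
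the order in which the neighbors were found.

Call one iteration of the loop over $(v,c)$ a \emph{batch}. When the encoder
starts a batch, $M_c$ contains no copy of $v$, since other batches insert such
copies only when they process smaller vertices. So the decoder's loop stops
exactly when it has undone the batch. By Lemma~\ref{lem:draw}, the decoder undoes
all the encoder's steps in reverse order and outputs $G$, provided that those
steps are defined. We check this next.

\subsection{Codeword Length and Complexity}

At any moment the edges already encoded form a simple graph, with colors
inherited from $G$. Let $D'_c(u)$ be its color degrees and $N'$ its number of
pairings. Then $M_c$ contains $D'_c(u)$ copies of each vertex $u$. We claim that
after $i$ edges of a batch of size $k$, the product of all nominal factors so far
is
\begin{equation}
\frac{N'}{\prod_{u,c}D'_c(u)!}\cdot\binom ki^{-1}.
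\label{eq:invariant}
\end{equation}
The binomial coefficient is $1$ at both ends of a batch, so it suffices to check
one step. Edge number $i$ has nominal factors $1/(k-i+1)$ and $R/b$. It
multiplies $N'$ by $R$, because $(R-1)!$ becomes $R!$ if $c\ne\bar c$, and
$(R-2)!!$ becomes $R!!$ if $c=\bar c$. It raises $D'_{\bar c}(w)$ to $b$ and
$D'_c(v)$ to $i$, so it multiplies the denominator by $bi$. Finally, it
multiplies the binomial coefficient by $(k-i+1)/i$. This proves the claim.

By \eqref{eq:fiber}, the fraction in \eqref{eq:invariant} is at least $1$. Hence
the product of nominal factors is at least $2^{-\Delta}$ between edges, and at
least $2^{-\Delta}/L$ at all times. There are $L$ operations and $(1+1/L)^L<3$,
so by induction $z\ge L^2$ throughout. Thus every step is defined.

The last loop contributes the factor $n!/\prod_an_a!$, which makes the total
product $Q(G)$. The final state is therefore at most $9L^32^\Delta Q(G)$. Every
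state is also at most $9L^32^\Delta L^L$, so it has $O((m+n)\log n)$ bits.
Writing $z$ thus costs at most $\log Q(G)+\Delta\log2+O(\log n)$ nats.

The header always has $O(B)$ bits, since there are at most $2m$ colors, $n$ types
and $2m$ listed pairs. The sets $W$ are obtained by sorting the arcs once. With
Lemma~\ref{lem:draw}, this gives the time and memory bounds.

Now let $h,\delta$ be fixed and $m=O(n)$. At most $2m/\log^2n$ vertices have
degree greater than $\log^2n$, and the others have at most
$|\Theta|(1+\log^2n)^K$ distinct types. Each type takes $O(\log n)$ bits, so the
header has $O(n/\log n)$ bits. This proves Proposition~\ref{prop:code}.\qed

\section{Proof of Optimality}
\label{sec:opt}

We now assume the hypotheses of part~1 of Theorem~\ref{thm:main} and write
$m=\mn$.

\begin{lem}
\label{lem:ui}
If $F(v)$ is a function of a ball of fixed radius around $v$ and
$|F(v)|\le C(1+\deg(v))$, then its average over $\Gn$ tends to $\E F(o)$.
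Moreover, any $o(n)$ vertices of $\Gn$ have total degree $o(n)$.
\end{lem}

\begin{proof}
The average of $\deg(v)\mathbf 1\{\deg(v)\le k\}$ converges to its expectation,
and $2m/n\to d$. Subtracting, the average of $\deg(v)\mathbf 1\{\deg(v)>k\}$
tends to $\E[\deg(o)\mathbf 1\{\deg(o)>k\}]$, which vanishes as $k\to\infty$.
Both claims follow by separating the vertices of degree greater than $k$.
\end{proof}

In particular $\Delta=o(n)$, so Proposition~\ref{prop:code} gives
\begin{equation}
\ell(h,\delta)\le\limsup_{n\to\infty}\frac{\log Q(\Gn)-m\log n}{n}.
\label{eq:Q}
\end{equation}

\subsection{Proof of the Bounds Involving $J_h$}

Let $\alpha$ be the law of the type of the root under $\mu$. Let $\pi^\delta$ be
the image of $\pi$ under $\varphi$, so that $\E D_c(o)=d\,\pi^\delta(c)$. We
estimate the three factors of $Q(\Gn)$.

For any distribution $\rho$ on types, the multinomial theorem gives
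$n!/\prod_an_a!\le\prod_v\rho(a_h(v))^{-1}$. Take
$\rho=(1-\epsilon)\alpha+\epsilon\gamma$, where
$\gamma(\theta,(D_c)_c)=|\Theta|^{-1}\prod_c2^{-D_c-1}$. Then
$-\log\rho(a_h(v))=O(1+\deg(v))$, so Lemma~\ref{lem:ui} applies to this function.
Its expectation is at most $H(\alpha)-\log(1-\epsilon)$. Letting
$\epsilon\downarrow0$ and using Proposition~\ref{prop:colors}(a), we get
\[
\limsup_n\frac1n\log\frac{n!}{\prod_an_a!}\le H(\alpha)\le H(\mu_h).
\]

By Stirling's formula, $\log N=\frac12\sum_c(S_c\log S_c-S_c)+O(\log n)$. We have
$\sum_cS_c=2m$, and $S_c/n\to d\,\pi^\delta(c)$ by Lemma~\ref{lem:ui}. Hence
\[
\frac{\log N-m\log n}{n}\to-s(d)-\frac d2H(\pi^\delta).
\]

Finally, truncation and monotone convergence give the first inequality in
\[
\liminf_n\frac1n\sum_{v,c}\log D_c(v)!\ \ge\ \sum_c\E\log D_c(o)!\ \ge\
\sum_p\E\log E_h(p)!.
\]
The second holds because $D_c(o)=\sum_{\varphi(p)=c}E_h(p)$ and
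$(i+j)!\ge i!\,j!$. Substituting the three estimates into \eqref{eq:Q} yields
\begin{equation}
\ell(h,\delta)\le-s(d)+H(\mu_h)-\frac d2H(\pi^\delta)-\sum_p\E\log E_h(p)!.
\label{eq:key}
\end{equation}

The right side is $J_h(\mu_h)$ with $\pi^\delta$ in place of $\pi$. By
Proposition~\ref{prop:colors}(b), $H(\pi^\delta)$ is at least the sum of
$-\pi(p)\log\pi(p)$ over the light shapes. This sum increases to $H(\pi)$ as
$\delta\to\infty$, which proves \eqref{eq:Jh}.

For \eqref{eq:eta}, let $Y\le\deg_\star$ count the arcs leaving $o$ that are not
light, and put $y=\E Y$. If $y=0$, as is the case for $h=1$, then
$H(\pi^\delta)=H(\pi)$ and we are done. Otherwise, by
Proposition~\ref{prop:colors}(b), $\pi^\delta(\varphi(p))$ equals $\pi(p)$ when
$p$ is light, and is at most $y/d$ when it is not. Also,
$e(p)\ge\mu_h([T,o]_h)$ whenever the shape $p$ occurs at the root of $[T,o]$.
Therefore
\[
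d\big(H(\pi)-H(\pi^\delta)\big)
\le\sum_{p\text{ not light}}e(p)\log\frac{y}{e(p)}
\le y\log y+\E\Big[Y\log\frac1{\mu_h([T,o]_h)}\Big]
\le\eta_4+2\eta_3,
\]
where $y\log y\le\E[Y\log Y]\le\eta_4$ by Jensen's inequality. Since
$\eta_4+2\eta_3\le2\eta_0$, \eqref{eq:key} implies \eqref{eq:eta}.

For each tree, $\deg_\star$ is at most $\deg(o)$, is nonincreasing in $\delta$,
and is zero for large $\delta$. The claims about the limits of the $\eta_i$
follow by dominated convergence.\qed

\subsection{Proof of the Bound by the Marked BC Entropy}
\label{sec:opt-Sigma}

Fix $\epsilon\in(0,1)$ and $h\ge1/\epsilon$. Let $\mathcal S$ be the finite set
of rooted marked trees of depth at most $h$ and maximum degree at most $\delta$.
Take $\delta$ so large that $\mu_h(\mathcal S)>1-\epsilon$. It suffices to show
that $\ell(h,\delta)\le\Sigma(\mu,\epsilon)$. As in \cite{BC}, we obtain many
typical graphs from the configuration model. All $o(n)$ terms below are uniform
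over the choices made.

\emph{Many multigraphs.} Relabel the vertices of $\Gn$ by a uniform permutation,
and let $\tG$ be produced by a uniform pairing. By
Proposition~\ref{prop:colors}(c), the marked multigraph $\tG$ determines its
sequence of types and its colors. By \eqref{eq:fiber}, each outcome thus has
probability at most $1/Q(\Gn)$.

Call a cycle \emph{short} if its length is at most $2h+1$ and its vertices have
degree at most $\log n$. Loops and pairs of parallel edges count as cycles. A
short cycle with successive colors $c^1,\dots,c^k$ is specified by choosing, for
each $i$, an outgoing half-edge of color $c^i$ and an incoming half-edge at the
same vertex. There are at most $\prod_i(S_{c^i}\log n)$ choices. The $k$ required
pairs all occur with probability at most
\[
\prod_i\frac1{\max(1,S_{c^i}-2k)}\le\prod_i\frac{2k+1}{S_{c^i}}.
\]
So the expected number of short cycles of length $k$ is at most
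$((2k+1)K\log n)^k$. By Markov's inequality, for large $n$ at least $Q(\Gn)/2$
distinct outcomes have at most $\sqrt n$ short cycles. Call these \emph{good}.

In a good outcome, let $Z$ be the set of vertices that lie on a short cycle or
have degree greater than $\log n$. Then $|Z|=o(n)$, and $Z$ meets every cycle of
length at most $2h+1$. The degrees are those of $\Gn$, so by Lemma~\ref{lem:ui}
only $o(n)$ edges are loops or parallel edges.

\emph{Repairs.} The mark counts of $\tG$ are those of $\Gn$, which are within
$o(n)$ of $\vmn$ and $\vun$ by Lemma~\ref{lem:ui}. Hence there is $j=o(n)$ such
that, from every good outcome, deleting $j$ edges and changing $o(n)$ vertex
marks gives a simple graph with vertex counts $\vun$ and edge counts at most
$\vmn$. Fix one such modification for each outcome. Then add
$j'=\|\vmn\|_1-m+j=o(n)$ edges, at any set of nonadjacent pairs, with the marks
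needed to reach $\vmn$. Call each resulting graph a \emph{repair}.

Add to $Z$ the $o(n)$ vertices touched by a repair. Applying Lemma~\ref{lem:ui}
$h$ times shows that only $o(n)$ vertices are within distance $h$ of $Z$ in
$\tG$. For any other vertex, the ball of radius $h$ is a tree, is unchanged by
the repair, and gives the vertex the type it had in $\Gn$. Suppose that its ball
in $\Gn$ was $t\in\mathcal S$. All arcs leaving the root of $t$ are light, so by
Proposition~\ref{prop:colors}(b) this type determines the root mark and all the
branches. The new ball is therefore $t$ as well.

Thus each $t\in\mathcal S$ has frequency at least $\mu_h(t)-o(1)$ in the repair.
For large $n$, a uniformly rooted repair can then be coupled with $\mu$ so that
the balls of radius $h$ agree with probability greater than $1-\epsilon$. Since
$1/(1+h)<\epsilon$, every repair lies in $\mathcal G^{(n)}(\mu,\epsilon)$.

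\emph{Double counting.} If $i=o(n)$ and $X$ is of order $n^2$, then
$\binom Xi=n^ie^{o(n)}$. So every good outcome has at least $n^{j'}e^{-o(n)}$
repairs. Conversely, a graph is a repair of at most $n^je^{o(n)}$ outcomes: there
are $e^{o(n)}$ ways to identify the added edges and restore the vertex marks, and
at most $n^je^{o(n)}$ possible multisets of deleted marked edges. Hence
\[
Q(\Gn)\,n^{j'-j}\le e^{o(n)}\,|\mathcal G^{(n)}(\mu,\epsilon)|.
\]
Since $j'-j=\|\vmn\|_1-m$, \eqref{eq:Q} gives
$\ell(h,\delta)\le\Sigma(\mu,\epsilon)$. This proves \eqref{eq:Sigma}.\qed

\section{Finding Edge Colors}
\label{sec:colors}

It remains to prove Proposition~\ref{prop:colors}.

\emph{(a)} By induction, $c_k$ and $\hat a_k$ take finitely many values.
Reversing an arc reverses the tuple $c_1$. In $c_{k+1}$ it exchanges the outer
entries and replaces the middle entry by its reverse. Also by induction,
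$c_k(v,w)$ depends only on the part of the graph within distance $k-1$ of
$\{v,w\}$, and $a_k(v)$ depends only on $[G,v]_k$.

\emph{(b)} The last sentence shows that $\varphi$ exists. We show by induction
that a light $k$-shape is the only $k$-shape with its value of $c_k$. For $k=1$,
the shape and $c_1$ list the same four marks. Suppose that $(v,w)$ has a light
$(k+1)$-shape. Then $\deg(v)\le\delta$, and all arcs leaving $v$ have light
$k$-shapes. So $c_{k+1}(v,w)$ displays both $a_k(v)$ and $c_k(v,w)$. Removing one
copy of the latter from the multiset in the former leaves the values $c_k(v,u)$
for $u\ne w$. By induction these determine the pairs $(\xi(u,v),T[v,u]_{k-1})$,
which together with $\tau(v)$ and $\xi(w,v)$ make up $T[w,v]_k$. The same
argument at $w$ gives $T[v,w]_k$.

\emph{(c)} We show by induction on $k\le h$ that every half-edge keeps its value
of $c_k$. Its old and new partners had the same color in $G$, and hence the same
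values of $c_1,\dots,c_h$. So their vertices had the same mark and the same
values of $\hat a_1,\dots,\hat a_{h-1}$. This settles $k=1$. If all values of
$c_k$ are kept, then so are all values of $\hat a_k$, and none of the three
entries of $c_{k+1}$ changes.

\emph{(d)} Replace objects by their ranks among the distinct values that occur,
starting with the vertex marks and the tuples $c_1$. Given the ranks of $c_k$,
sort the arcs by initial vertex and rank, which presents each $a_k(v)$ as a
sorted list. Rank these lists, and then rank the triples $c_{k+1}$. Each sort
involves $O(m+n)$ keys of total length $O(B)$. Merge sort takes time
$O(B\log n)$ on them, since each comparison can be charged to the key that is
output. There are $h$ rounds, and only the latest ranks are kept. This completes
the proof of Proposition~\ref{prop:colors} and of Theorem~\ref{thm:main}.\qed

\appendix

\section{A Heavy-Tailed Example}
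\label{sec:example}

This appendix justifies Remark~\ref{rem:compare}. The proof of
Theorem~\ref{thm:main} does not depend on it.

Take no marks and let $q_k\propto k^{-5/2}$ for $k\ge1$. Let $\mu$ be the law of
the unimodular Galton--Watson tree in which the root has degree law $q$ and the
other vertices have independent degrees with law
$\hat q_k=kq_k/d\propto k^{-3/2}$. Then $\E[\deg(o)\log\deg(o)]<\infty$. The
ordinary configuration model, with loops and repeated edges erased, gives graphs
$\Gn$ as in Theorem~\ref{thm:main}. Moreover,
\[
\Sigma(\mu)\ge-s(d)+H(q)-\E\log\deg(o)!>-\infty .
\]
This is the lower bound in \cite[Corollary~1.4]{BC}. It is also what the count in
Section~\ref{sec:opt-Sigma} gives for the ordinary configuration model, which
converges locally in probability to $\mu$.

Consider the multiset formed by $k$ independent samples from $\hat q$. Its
multiplicities are distributed as independent Poisson variables with means
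$k\hat q_j$, conditioned on having sum $k$. The conditioning event has
probability at least $1/(e\sqrt k)$. A Poisson variable with mean at least $1$
has a Poisson variable with mean $1$ as an independent summand, so it takes each
value with probability at most $1/e$. The number of indices $j$ with
$k\hat q_j\ge1$ is of order $k^{2/3}$. Hence there are $\kappa>0$ and $k_0$ such
that, for $k\ge k_0$, every multiset has probability at most
$\exp(-\kappa k^{2/3})$.

If the root has degree $k>\delta$, then $\deg_\star=k$, and $[T,o]_2$ reveals the
multiset of the degrees of its $k$ children. So for all $h$ and $\delta$,
\[
2\eta_3\ \ge\sum_{k>\max(\delta,k_0)}kq_k\cdot\kappa k^{2/3}=\infty,
\]
because the terms are of order $k^{-5/6}$. Similarly, with probability
$q_1\hat q_{k+1}$ the root has one child and $k$ grandchildren, and $[T,o]_3$
reveals the multiset of their degrees. Therefore, for $h\ge3$,
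\[
H(\mu_h)\ \ge\ H(\mu_3)\ \ge\sum_{k\ge k_0}q_1\hat q_{k+1}\cdot\kappa k^{2/3}=\infty .
\]

On the other hand, $H(\mu_2)\le H(q)+dH(\hat q)<\infty$. Thus finiteness of
$H(\mu_2)$ and of $\E[\deg(o)\log\deg(o)]$ does not imply finiteness of
$\E[-\deg(o)\log\mu_2([T,o]_2)]$. This is the implication for which \cite{DA}
cites \cite[Lemma~5.4]{BC}.

\end{document}
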